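\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\rmd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{A short proof of flatness for consecutive random subdivision of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
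We consider the sequence of convex $d$-gons in which each polygon is obtained from the previous one by dividing its sides in i.i.d.\ random proportions and joining the division points. Nguyen and Volkov conjectured that these polygons become flat almost surely whenever the proportions lie in $(0,1)$ and are not deterministic. They proved this for odd~$d$, and for even~$d$ under an invertibility condition. We give a short, self-contained proof of the whole conjecture, based on one bounded martingale and one computation with the regular polygon. The same estimate also gives exponential convergence, under a moment condition that is weaker than the known one when $d$ is even.
\end{abstract}

\noindent{\bf Keywords:} random subdivisions, stationary measures, affinely regular polygons.

\noindent{\bf AMS classification:} 60D05, 60B20, 60G42.

\section{Introduction}

The repeated subdivision of polygons has been studied at least since Darboux~\cite{DAR}, who joined the midpoints of the sides. If all sides are always divided in the same ratio, a convex polygon approaches an affine image of the regular one; see Schoenberg~\cite{SCH} and Berlekamp, Gilbert and Sinden~\cite{BGS}. Random subdivisions behave differently. A triangle chosen at random from the iterated barycentric subdivision becomes flat~\cite{BBC,DM}. Volkov~\cite{VOL} proved, by an explicit supermartingale, that the same happens when the new vertices of a triangle are chosen uniformly on its sides. Nguyen and Volkov~\cite{NV} extended Volkov's model to general polygons and general distributions, and theirs is the model treated here.

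Let us describe it precisely. Fix $d\ge3$, identify the plane with $\C$, and regard a polygon as the column $z=(z_1,\dots,z_d)\in\C^d$ of its vertices, with indices taken modulo~$d$. Let $[p,q,r]$ be the determinant with rows $(1,\Re p,\Im p)$, $(1,\Re q,\Im q)$, $(1,\Re r,\Im r)$, which is twice the signed area of the triangle $pqr$. The convex $d$-gons, numbered counterclockwise, form the \emph{open} set
$$
\Pol=\{z\in\C^d:\ [z_j,z_k,z_l]>0\text{ for all }1\le j<k<l\le d\}.
$$
For $s\in[0,1]^d$ define the real $d\times d$ matrix $T_s$ by
$$
(T_sz)_j=(1-s_j)z_j+s_jz_{j+1}.
$$
Points interior to three different sides of a convex polygon are not collinear, so $T_s\Pol\subset\Pol$ for $s\in(0,1)^d$. Let $T=T_{(\xi_1,\dots,\xi_d)}$, where the $\xi_j$ are independent copies of a random variable $\xi$, and let $T_1,T_2,\dots$ be independent copies of $T$. Given $L_0\in\Pol$, put\footnote{One may also allow straight angles in $L_0$. Each step shortens every run of consecutive straight angles, so that $L_d\in\Pol$.}
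$$
L_n=T^{(n)}L_0,\qquad T^{(n)}=T_n\cdots T_1 .
$$
The following is assumed throughout.

\begin{assumption}\label{A1}
$\P(0<\xi<1)=1$, and the support of $\xi$ contains two distinct points $a,b\in(0,1)$.
\end{assumption}

\begin{definition}
The thickness of a polygon $z$ is $\tau(z)=\Area(z)/\diam(z)^2$. The polygons $L_n$ converge to flatness if $\tau(L_n)\to0$.
\end{definition}

In~\cite{NV} the longest side is used in place of the diameter. The two lengths differ by a factor of at most $d$, so the definitions are equivalent.

\begin{conjecture}[Nguyen and Volkov]\label{conj}
Under Assumption~\ref{A1}, the polygons $L_n$ converge to flatness almost surely.
\end{conjecture}

The main result of~\cite{NV}, Theorem~3.5 there, establishes this for odd $d$, and for even $d$ provided that $\prod_j\xi_j\ne\prod_j(1-\xi_j)$ a.s. The extra condition makes $T$ invertible; it fails, for example, if $\xi$ has atoms at $1/3$ and $2/3$. That proof verifies irreducibility, strong irreducibility and contraction for a semigroup of $(d-1)\times(d-1)$ matrices. It then applies a convergence theorem for random matrix products~\cite{BL}, with contraction supplied by the results of Goldsheid and Margulis~\cite{GM} on Zariski closures. A general theory for singular matrices has since been developed by P\'eneau~\cite{PEN}, again with strong irreducibility and contraction as hypotheses.

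In the present paper we prove Conjecture~\ref{conj} for all $d$ without checking any of these properties and without those theorems. We attach to each polygon $z$ a probability measure $\nu_z$ on the directions in the plane, in such a way that $\nu_{L_n}$ is a martingale. A bounded martingale can make only finitely many steps of a given size. On the other hand, starting from any thick polygon, this one has a definite chance of making such a step soon. The last claim reduces to the regular polygon, where it is a statement about two explicit $2\times2$ matrices.

Several ingredients are borrowed. The martingale built from a stationary measure, and the use of two matrices with no common invariant measure, are due to Furstenberg~\cite{FUR}. Summing the squared increments of this martingale is an idea of Guivarc'h and Raugi~\cite{GR}; see also~\cite[Chapter~II]{BL}. The linear forms that do not vanish on a cone make up its ``dual complement'', as used for instance by Dubois~\cite{DUB}. Lemma~\ref{lemreg}(a) is the classical Fourier argument of~\cite{DAR,SCH,BGS}. Nguyen and Volkov also use the Fourier eigenvectors, and the effect of changing a single proportion, in their proof of irreducibility. What we add is the use of convexity to run Furstenberg's argument in the plane of the polygon, instead of in $\R^{d-1}$. There the kernel of $T$ causes no difficulty.

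The paper is organized as follows. Section~\ref{Secflat} contains the entire proof of the conjecture (Theorem~\ref{main}). In Section~\ref{Secrate}, which is not needed for that proof, we find the rate of convergence (Theorem~\ref{thmrate}). Section~\ref{Secgen} discusses dependent proportions and a remaining question.

Throughout, a \emph{direction} is a line through the origin of the plane, described by its angle $\theta\in\R/\pi\Z$. Real-linear maps of the plane act on polygons vertex by vertex, and this action commutes with every real $d\times d$ matrix. The invertible ones also act on directions and on measures on directions.

\section{Convergence to flatness (\texorpdfstring{$d\ge3$}{d>=3})}\label{Secflat}

Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge3$ and let Assumption~\ref{A1} hold. For every $\delta>0$ there is a finite constant $C_\delta$, not depending on $L_0$, such that
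$$
\sum_{n\ge0}\P\big(\tau(L_n)\ge\delta\big)\le C_\delta .
$$
Hence, by the Borel--Cantelli lemma, Conjecture~\ref{conj} is true.
\end{theorem}

We first construct the measures $\nu_z$, then examine the regular polygon, and finally combine the two.

\subsection{Stationary directions}

\begin{proposition}\label{propnu}
There are probability measures $\nu_z$, $z\in\Pol$, on the set of directions such that
\begin{itemize}
\item[(a)] the map $z\mapsto\nu_z$ is weakly continuous;
\item[(b)] $\nu_{Az+c}=A\nu_z$ for every translation $c$ and every real-linear map $A$ of the plane with $\det A>0$;
\item[(c)] $\E\nu_{Tz}=\nu_z$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $F$ be the set of unit row vectors $f\in\R^d$ such that $fz=\sum_jf_jz_j\ne0$ for all $z\in\Pol$. It contains $(1,-1,0,\dots,0)/\sqrt2$. Every $f\in F$ has $\sum_jf_j=0$, since otherwise a translation of $z$ would make $fz$ vanish.

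The set $F$ is compact. Indeed, suppose that $fz=0$ for a unit vector $f$ and some $z\in\Pol$. Any unit vector $g$ annihilates $z-(gz)g^{\sf T}$, and this polygon lies in the open set $\Pol$ when $g$ is close to $f$. So the complement of $F$ in the unit sphere is open.

If $f\in F$ and $s\in(0,1)^d$, then $(fT_s)z=f(T_sz)\ne0$ for all $z\in\Pol$. Thus $f\mapsto fT_s/|fT_s|$ is a continuous map of $F$ into itself, and $f\mapsto fT/|fT|$ defines a Feller Markov chain on a compact space. Such a chain has a stationary law (take a weak limit point of the Ces\`aro averages of its distributions). Let $f$ have this law and be independent of $T$, and define $\nu_z$ to be the law of the direction of the non-zero vector $fz$.

Now (a) follows by dominated convergence, and (b) from $f(Az+c)=A(fz)$. For (c), the vector $f(Tz)=(fT)z$ has a direction with law $\nu_z$, by stationarity.
\end{proof}

\subsection{Affinely regular polygons}

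The support of $(\xi_1,\dots,\xi_d)$ contains the points $\ba=(a,\dots,a)$ and $\ba'=(a,\dots,a,b)$. Let $\omega=e^{2\pi i/d}$, and let $R=(\omega,\omega^2,\dots,\omega^d)$ be the regular polygon. Then $T_\ba R=\lambda R$, where $\lambda=1+a(\omega-1)$ is not real. For $z\in\C^d$ define a real-linear map of the plane and a polygon by
\begin{equation}\label{eqA}
A_z(w)=\frac2d\sum_{j=1}^d\Re(w\omega^{-j})\,z_j,\qquad \Pi z=A_zR .
\end{equation}
Note that $A_R$ is the identity and that $\Pi$ is a real $d\times d$ matrix.

\begin{lemma}\label{lemreg}
{\rm(a)} For every $z\in\C^d$, a subsequence of the polygons $T_\ba^nz$, suitably translated and dilated, converges to $\Pi z$.

{\rm(b)} If $z$ lies in the closure $\overline\Pol$ and has positive area, then $\det A_z>0$, and hence $\Pi z\in\Pol$.
\end{lemma}

\begin{proof}
(a) Write $z=\sum_{k=0}^{d-1}c_kR_k$ in the Fourier basis $R_k=(\omega^{jk})_{j}$. Then $A_z(w)=c_1w+c_{d-1}\bar w$, so $\Pi z=c_1R_1+c_{d-1}R_{d-1}$. We have $T_\ba R_k=\lambda_kR_k$, where
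$$
\lambda_k=1-a+a\omega^k,\qquad |\lambda_k|^2=1-2a(1-a)\big(1-\cos(2\pi k/d)\big).
$$
Thus $\lambda_1=\lambda$, $\lambda_{d-1}=\bar\lambda$, and $|\lambda_k|<|\lambda|$ for $1<k<d-1$. Along a sequence $n\to\infty$ with $(\lambda/|\lambda|)^n\to1$ we get $|\lambda|^{-n}(T_\ba^nz-c_0R_0)\to\Pi z$.

(b) Multiply the $3\times d$ matrix with columns $(1,\Re z_j,\Im z_j)$ by the $d\times3$ matrix with rows $(1,\Re\omega^j,\Im\omega^j)$. The product has first row $(d,0,0)$ and lower right block $\frac d2A_z$. By the Cauchy--Binet formula,
$$
\frac{d^3}{4}\det A_z=\sum_{j<k<l}[z_j,z_k,z_l]\,[\omega^j,\omega^k,\omega^l].
$$
All terms are non-negative, and at least one is positive.
\end{proof}

Let $B=A_{T_{\ba'}R}$, so that $\Pi T_{\ba'}R=BR$. By Lemma~\ref{lemreg}(b), $\det B>0$.

\begin{lemma}\label{lemnoinv}
No probability measure on the directions is invariant under both $B$ and multiplication by $\lambda$.
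\end{lemma}

\begin{proof}
The polygon $T_{\ba'}R$ differs from $\lambda R$ only in its last vertex, which is shifted by $(b-a)(\omega-1)$. So~\eqref{eqA} gives
$$
\lambda^{-1}B(w)=w+\kappa\Re w,\qquad \kappa=\frac{2(b-a)}{d}\cdot\frac{\omega-1}{\lambda}.
$$
Here $1+\Re\kappa=\det(\lambda^{-1}B)>0$, and $\Im\kappa\ne0$ because $\lambda/(\omega-1)=a+1/(\omega-1)$ is not real. The map $\lambda^{-1}B$ fixes the vertical direction, and acts on the slopes of the others by the increasing affine map
$$
t\mapsto\frac{t+\Im\kappa}{1+\Re\kappa}.
$$
This map does not fix $0$, so it has at most one fixed point. Every other point has a neighbourhood whose iterates are pairwise disjoint, and such a neighbourhood is null for any invariant probability measure.

A common invariant measure is therefore carried by the vertical direction and at most one other, which is not horizontal. Multiplication by $\lambda$ fixes no direction, so it must interchange these two. But a rotation can interchange two directions only if they are perpendicular, a contradiction.
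\end{proof}

\subsection{The martingale argument}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: the increments are summable.} Encode $\nu_z$ by the vector
$$
h(z)=\Big(2^{-k-1}\int e^{2ik\theta}\cos^2\theta\,\nu_z(\mathrm d\theta)\Big)_{k\ge0}\in\ell^2 .
$$
(The weight $\cos^2\theta$ is included only for use in Section~\ref{Secrate}.) This vector determines the measure $\cos^2\theta\,\nu_z(\mathrm d\theta)$, and hence the probability measure $\nu_z$. Also $\|h(z)\|^2\le\int\cos^2\theta\rmd\nu_z\le1$. By Proposition~\ref{propnu}, $h$ is continuous on $\Pol$ and $\E h(Tz)=h(z)$. For $z\in\Pol$ put
$$
v(z)=\E\|h(Tz)-h(z)\|^2=\E\|h(Tz)\|^2-\|h(z)\|^2 ,
$$
and put $v=0$ outside $\Pol$. For all $z\in\C^d$ let
$$
V(z)=\sum_{k\ge0}2^{-k}\E v(T^{(k)}z)=v(z)+\tfrac12\E V(Tz).
$$
The sum $\sum_n\E v(L_n)$ telescopes, so by Proposition~\ref{propnu}(c)
\begin{equation}\label{eqsum}
\sum_{n\ge0}\E V(L_n)\le2\sum_{n\ge0}\E v(L_n)\le2\sup_n\E\|h(L_n)\|^2\le2\int\cos^2\theta\rmd\nu_{L_0}.
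\end{equation}
The function $v$ is non-negative, and is continuous on the open set $\Pol$, so it is lower semicontinuous on $\C^d$. By Fatou's lemma, so is $V$. Both are unchanged by translations and dilations.

\medskip
\emph{Step 2: $V(z)>0$ for every $z\in\overline\Pol$ of positive area.} Consider the closed set $Z=\{V=0\}$. If $z\in Z$, then $Tz\in Z$ a.s. The set $\{s:T_sz\in Z\}$ is closed and has full probability, so it contains $\ba$ and $\ba'$. Thus $Z$ is invariant under $T_\ba$ and $T_{\ba'}$, and by Lemma~\ref{lemreg}(a) under $\Pi$ as well.

If $z\in Z\cap\Pol$, then $v(z)=0$, which means that $\nu_{Tz}=\nu_z$ a.s. By continuity,
\begin{equation}\label{eqconst}
\nu_{T_\ba z}=\nu_{T_{\ba'}z}=\nu_{\Pi z}=\nu_z\qquad\text{for all }z\in Z\cap\Pol,
\end{equation}
where the statement for $\Pi$ follows by iterating the one for $T_\ba$ and using Lemma~\ref{lemreg}.

Now suppose that some $z\in Z\cap\overline\Pol$ has positive area, and let $A=A_z$. Then $\det A>0$ and $AR=\Pi z\in Z\cap\Pol$. By~\eqref{eqconst}, the three polygons
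$$
AR,\qquad T_\ba AR=A\lambda R,\qquad \Pi T_{\ba'}AR=ABR
$$
carry the same measure. Cancelling $A$ by Proposition~\ref{propnu}(b), we obtain $\nu_R=\lambda\nu_R=B\nu_R$, where $\lambda$ acts on directions. This contradicts Lemma~\ref{lemnoinv}.

\medskip
\emph{Step 3: compactness.} The set of $z\in\overline\Pol$ with $z_1=0$, $\diam(z)=1$ and $\Area(z)\ge\delta$ is compact. On it the lower semicontinuous function $V$ is positive, hence at least some $c_\delta>0$. So $V(L_n)\ge c_\delta$ whenever $\tau(L_n)\ge\delta$. With $C_\delta=2/c_\delta$, inequality~\eqref{eqsum} gives
\begin{equation}\label{eqfinal}
\sum_{n\ge0}\P\big(\tau(L_n)\ge\delta\big)\le C_\delta\int\cos^2\theta\rmd\nu_{L_0}\le C_\delta ,
\end{equation}
and the theorem is proved.
\end{proof}

\section{Rate of convergence to flatness}\label{Secrate}

The matrices $T_s$ fix the vector $\mathbf 1=(1,\dots,1)$, so they act on $W=\R^d/\R\mathbf 1$. In the coordinates given by the first $d-1$ sides, this action is the $(d-1)\times(d-1)$ matrix of~\cite{NV}. Let $\sigma_1^{(n)}\ge\sigma_2^{(n)}$ be the two largest singular values of $T^{(n)}$ on $W$.

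We use the Furstenberg--Kesten theorem~\cite{FK,KIN}: if $g_n$ are i.i.d.\ square matrices, invertible or not, with $\E\log^+\|g_1\|<\infty$, then $\frac1n\log\|g_n\cdots g_1\|$ converges a.s.\ to a constant in $[-\infty,\infty)$. Applied to $T$ and to its exterior square, it defines the Lyapunov exponents $\mu_1\ge\mu_2$ through
$$
\frac1n\log\sigma_1^{(n)}\to\mu_1,\qquad \frac1n\log\big(\sigma_1^{(n)}\sigma_2^{(n)}\big)\to\mu_1+\mu_2\qquad\text{a.s.}
$$

\begin{assumption}\label{A2}
$\E\log\big(\prod_j\xi_j+\prod_j(1-\xi_j)\big)>-\infty$.
\end{assumption}

\begin{theorem}\label{thmrate}
Under Assumptions~\ref{A1} and~\ref{A2}, the exponents $\mu_1,\mu_2$ are finite and
$$
\lim_{n\to\infty}\frac1n\log\tau(L_n)=\mu_2-\mu_1<0\qquad\text{a.s.}
$$
\end{theorem}

Exponential convergence at rate at least $\mu_1-\mu_2$ is Theorem~4.3 of~\cite{NV}, where it is assumed that $\E\log|\prod_j(1-\xi_j)-(-1)^d\prod_j\xi_j|>-\infty$. That condition is Assumption~\ref{A2} for odd $d$, and is stronger for even $d$. The next two lemmas need only Assumption~\ref{A1}.

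\begin{lemma}\label{lemvisits}
Let $N_r$ be the number of $n$ with $\tau(L_n)>2^{-r}$. Then $\E N_r\le Cr$ for all integers $r\ge1$, where $C$ depends neither on $r$ nor on $L_0$.
\end{lemma}

\begin{proof}
Since $\tau\le1$, it suffices to bound, uniformly in the integer $m\ge1$, the expected number of $n$ with $\frac1{2m}<\tau(L_n)\le\frac1m$. For $q=1,\dots,m$, let $G_q$ be the rotation by $-q\pi/m$ followed by the map $x+iy\mapsto x+imy$.

Let $z\in\Pol$ have diameter $1$ and area in $(\frac1{2m},\frac1m]$. Its width perpendicular to a diameter is at most $2/m$. Choose $q$ so that $q\pi/m$ is within $\pi/(2m)$ of the direction of this diameter. Then $G_qz$ has horizontal extent at most $1$, vertical extent at most $2+\pi/2<4$, and area above $1/2$. Hence $\tau(G_qz)\ge1/34$.

The sequence $G_qL_n$ is the same chain started from $G_qL_0$. By~\eqref{eqfinal} and Proposition~\ref{propnu}(b), the expected number in question is at most
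$$
C_{1/34}\sum_{q=1}^m\int\cos^2\theta\rmd\nu_{G_qL_0}
=C_{1/34}\int\sum_{q=1}^m\frac{\nu_{L_0}(\mathrm d\theta)}{1+m^2\tan^2(\theta-q\pi/m)} .
$$
As $|\tan t|\ge|t|$ for $|t|<\pi/2$, the integrand is at most $2\sum_{k\ge0}(1+\pi^2k^2)^{-1}<3$.
\end{proof}

Below, $\asymp$ means that the ratio of the two sides lies between positive constants depending only on $d$ and $L_0$.

\begin{lemma}\label{lemcomp}
We have $\diam(L_n)\asymp\sigma_1^{(n)}$ and $\Area(L_n)\asymp\sigma_1^{(n)}\sigma_2^{(n)}$.
\end{lemma}

\begin{proof}
Let $e_j$ be the standard row vectors. For $j\ne k$, the row $(e_j-e_k)T^{(n)}$ is a multiple of an element of the compact set $F$ from Proposition~\ref{propnu}, and $|fL_0|\asymp1$ for $f\in F$. Since the forms $e_j-e_k$ span the dual of $W$,
$$
\diam(L_n)=\max_{j,k}|(e_j-e_k)T^{(n)}L_0|\asymp\max_{j,k}|(e_j-e_k)T^{(n)}|\asymp\sigma_1^{(n)}.
$$

For $j<k<l$ and $u,u'\in\R^d$, let $\beta_{jkl}(u,u')=[w_j,w_k,w_l]$, where $w=T^{(n)}(u+iu')$. These are the pull-backs under $T^{(n)}$ of a fixed spanning family of alternating bilinear forms on $W$. Hence $\max\|\beta_{jkl}\|\asymp\sigma_1^{(n)}\sigma_2^{(n)}$. Write $L_0=x+iy$, and choose $\rho>0$ so that $L_0+u+iu'\in\Pol$ whenever $|u|,|u'|\le\rho$. For such $u,u'$, each $\beta=\beta_{jkl}$ satisfies
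$$
2\beta(x,y)-2\beta(u,u')=\beta(x+u,y-u')+\beta(x-u,y+u')>0 .
$$
Therefore $\rho^2\|\beta\|\le\beta(x,y)\le|x||y|\,\|\beta\|$. Finally, $\Area(L_n)\asymp\max\beta_{jkl}(x,y)$, by triangulating $L_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmrate}]
For $z\in\Pol$, the shoelace formula shows that $\Area(T_sz)$ is affine in each $s_j$. It is non-negative on $[0,1]^d$, and equals $\Area(z)$ at the corners $(0,\dots,0)$ and $(1,\dots,1)$. Interpolating between all the corners gives
$$
\Area(T_sz)\ge\Big(\prod_js_j+\prod_j(1-s_j)\Big)\Area(z).
$$
By Assumption~\ref{A2}, the law of large numbers and Lemma~\ref{lemcomp}, we have $\mu_1+\mu_2>-\infty$. So both exponents are finite, and Lemma~\ref{lemcomp} gives $\frac1n\log\tau(L_n)\to\mu_2-\mu_1\le0$ a.s. If this limit were zero, then $N_r/r\to\infty$ a.s. By Fatou's lemma this would contradict Lemma~\ref{lemvisits}.
\end{proof}

\section{Generalizations and a remaining question}\label{Secgen}

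Independence of the $d$ proportions within one step was used only to place $\ba$ and $\ba'$ in the support of their joint law. Theorems~\ref{main} and~\ref{thmrate} therefore hold, with the same proofs, when Assumption~\ref{A1} is replaced by the following: the steps are i.i.d., the vector $(\xi_1,\dots,\xi_d)$ lies in $(0,1)^d$ a.s., and its support contains
$$
(a,\dots,a,a)\quad\text{and}\quad(a,\dots,a,b)
$$
for some distinct $a,b\in(0,1)$. This includes the extension in Section~6 of~\cite{NV}, which requires all $2^d$ points of $\{a,b\}^d$ as well as invertibility. The second point cannot be replaced by an arbitrary non-constant vector. If only $(a,a,a,a,a,a)$ and $(a,b,a,b,a,b)$ occur, then a regular hexagon keeps its threefold symmetry forever and does not become flat.

When Assumption~\ref{A2} fails, flatness and the bound of Lemma~\ref{lemvisits} still hold, but our argument does not give almost sure exponential convergence. It would be interesting to have an equally elementary proof of the rate in that case.

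\begin{thebibliography}{99}

\bibitem{BBC} I.~B\'ar\'any, A.~F.~Beardon and T.~K.~Carne. Barycentric subdivision of triangles and semigroups of M\"obius maps. \emph{Mathematika} 43 (1996), 165--171.

\bibitem{BGS} E.~R.~Berlekamp, E.~N.~Gilbert and F.~W.~Sinden. A polygon problem. \emph{Amer. Math. Monthly} 72 (1965), 233--241.

\bibitem{BL} P.~Bougerol and J.~Lacroix. \emph{Products of Random Matrices with Applications to Schr\"odinger Operators}. Birkh\"auser, 1985.

\bibitem{DAR} G.~Darboux. Sur un probl\`eme de g\'eom\'etrie \'el\'ementaire. \emph{Bull. Sci. Math. Astronom.} (2) 2 (1878), 298--304.

\bibitem{DM} P.~Diaconis and L.~Miclo. On barycentric subdivision. \emph{Combin. Probab. Comput.} 20 (2011), 213--237.

\bibitem{DUB} L.~Dubois. Projective metrics and contraction principles for complex cones. \emph{J. London Math. Soc.} 79 (2009), 719--737.

\bibitem{FUR} H.~Furstenberg. Noncommuting random products. \emph{Trans. Amer. Math. Soc.} 108 (1963), 377--428.

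\bibitem{FK} H.~Furstenberg and H.~Kesten. Products of random matrices. \emph{Ann. Math. Statist.} 31 (1960), 457--469.

\bibitem{GM} I.~Ya.~Goldsheid and G.~A.~Margulis. Lyapunov indices of a product of random matrices. \emph{Russian Math. Surveys} 44:5 (1989), 11--71.

\bibitem{GR} Y.~Guivarc'h and A.~Raugi. Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence. \emph{Z. Wahrsch. Verw. Gebiete} 69 (1985), 187--242.

\bibitem{KIN} J.~F.~C.~Kingman. The ergodic theory of subadditive stochastic processes. \emph{J. Roy. Statist. Soc. Ser. B} 30 (1968), 499--510.

\bibitem{NV} T.-M.~Nguyen and S.~Volkov. A universal result for consecutive random subdivision of polygons. \emph{Random Structures Algorithms} 51 (2017), 341--371. Statement numbers refer to arXiv:1506.04942.

\bibitem{PEN} A.~P\'eneau. Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions. arXiv:2402.05751.

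\bibitem{SCH} I.~J.~Schoenberg. The finite Fourier series and elementary geometry. \emph{Amer. Math. Monthly} 57 (1950), 390--404.

\bibitem{VOL} S.~Volkov. Random geometric subdivisions. \emph{Random Structures Algorithms} 43 (2013), 115--130.

\end{thebibliography}

\end{document}
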